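# On the Sensing-Limited Capacity of Integrated Sensing and Communications: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong, Liu, Cui, Yuan, Han and Caire described the two corner points of the Cramér-Rao bound (CRB)-rate region of a Gaussian integrated sensing and communication (ISAC) system. Their main theorem gives the ergodic capacity at the sensing-optimal corner, up to a remainder of the order of the noise variance. Its constant is known to need a correction when the received signal has rank at least two. Existing derivations use the Riemannian geometry of Stiefel manifolds or the asymptotics of Bessel functions of matrix argument.

We prove the corrected theorem from the chain rule for entropy and the Gaussian maximum-entropy bound. The key step is to condition on the noise entries above the diagonal, after which the received Gram matrix can be treated one row at a time. The result is an explicit two-sided bound, valid for every channel realization, block length and signal-to-noise ratio (SNR). Averaging it gives the ergodic remainder under an inverse-moment condition on the fading, which cannot be dropped. We also give a short proof of the CRB bounds at the communication-optimal corner.

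**Index Terms:** Integrated sensing and communication, CRB-rate region, semi-unitary signalling, Gram matrix, differential entropy.

## I. Introduction

### A. Background and Related Works

An ISAC transmitter uses one block of $T$ symbols both to carry data and to probe a target. Xiong et al. [1] studied the achievable pairs of sensing CRB and communication rate. At the sensing-optimal corner $P_{\rm SC}$, under a uniqueness assumption, all blocks must have the same sample covariance matrix. Their main result [1, Th. 1] is the high-SNR capacity under this constraint. A second result [1, Th. 2] bounds the CRB at the communication-optimal corner $P_{\rm CS}$.

In rank one, the capacity problem concerns inputs on a sphere and goes back to Wyner [5]; see also [6]. For general rank, [1] computes the volume of a rescaled Stiefel manifold and applies a tube formula. Du et al. [3], [4] developed the geometric approach with control of the curvature.

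The closest work is that of Khan [2]. He showed that the constant in [1, Th. 1] is too small in rank at least two. He obtained the correct constant for a fixed channel, with an $o(1)$ remainder [2, Prop. 2 and Remark 1]. His derivation uses a determinantal formula for a Bessel function of matrix argument, its large-argument behaviour, and a second-order expansion of a nuclear norm.

### B. Contribution of This Paper

The statement of [1, Th. 1] cannot be proved exactly as printed. Its constant must be replaced by Khan's, and its remainder requires a condition on the fading. Our contributions are the following.

- We give an elementary proof of the corrected theorem for every rank and every admissible $T$. It uses no differential geometry, Bessel functions or asymptotic expansion in the SNR.
- We bound the remainder explicitly for each channel realization. This yields the ergodic $O(\sigma_{\rm c}^2)$ remainder asserted in [1] whenever the inverse channel eigenvalues have finite mean. We show that the assertion can fail otherwise.
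- We prove [1, Th. 2], in matrix form, with one Schur complement.

Section II fixes the model and Section III states the results. Section IV compares the proofs and credits their ingredients. Section V examines the two corrections, and Section VI concludes. Complete proofs are in the Appendices.

### Notations

Logarithms are natural. A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. For a Hermitian matrix, Lebesgue measure and the entropy $h(\cdot)$ refer to its diagonal entries and to the real and imaginary parts of the entries on one side of the diagonal. The symbol $\preceq$ is the positive semidefinite order, and $\imath=\sqrt{-1}$. An empty determinant equals $1$.

## II. System Model and Performance Metrics

### A. System Model

The transmitter sends $\mathbf X\in\mathbb C^{M\times T}$, whose sample covariance matrix is $\mathbf R_{\mathbf X}=T^{-1}\mathbf X\mathbf X^{\rm H}$. The communication receiver knows the random channel $\mathbf H_{\rm c}\in\mathbb C^{N_{\rm c}\times M}$ and observes
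$$
\mathbf Y_{\rm c}=\mathbf H_{\rm c}\mathbf X+\mathbf Z_{\rm c}.
$$
The matrix $\sigma_{\rm c}^{-1}\mathbf Z_{\rm c}$ is standard Gaussian and independent of $(\mathbf H_{\rm c},\mathbf X)$. The sensing receiver knows $\mathbf X$ and estimates $K$ real parameters from an echo.

### B. Performance Metrics

As in [1], the CRB is proportional to $\mathbb E\,{\rm tr}\{\boldsymbol\Phi(\mathbf R_{\mathbf X})^{-1}\}$, where
$$
\boldsymbol\Phi(\mathbf R)=\sum_{i=1}^{r_1}\mathbf F_i\mathbf R^{\rm T}\mathbf F_i^{\rm H}+\sum_{j=1}^{r_2}\mathbf G_j\mathbf R\mathbf G_j^{\rm H}+\widetilde{\mathbf J}_{\rm P}. \tag{1}
$$
We allow arbitrary fixed $K\times M$ matrices $\mathbf F_i,\mathbf G_j$ and an arbitrary prior term $\widetilde{\mathbf J}_{\rm P}\succeq\mathbf 0$.

The hypothesis of [1, Th. 1] is that the sensing-optimal sample covariance matrix is unique. This means that $\mathbf R_{\mathbf X}$ equals a fixed matrix $\mathbf R^{\rm SC}$ almost surely, so that
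$$
R_{\rm SC}=\max_{p_{\mathbf X}}\ T^{-1}I(\mathbf Y_{\rm c};\mathbf X\mid\mathbf H_{\rm c})\quad\text{s.t.}\quad\mathbf X\mathbf X^{\rm H}=T\mathbf R^{\rm SC}. \tag{2}
$$
Below, $\mathbf R^{\rm SC}$ may be any matrix for which (2) is feasible, that is, any positive semidefinite matrix of rank at most $T$.

## III. Main Results

### A. The Rate at Point $P_{\rm SC}$

Let $\lambda_1,\dots,\lambda_m$ be the nonzero eigenvalues of $\mathbf H_{\rm c}\mathbf R^{\rm SC}\mathbf H_{\rm c}^{\rm H}$, and put $\gamma_i=\lambda_i/\sigma_{\rm c}^2$. The rank $m\le T$, called $M_{\rm SC}$ in [1], may be random. Define
$$
R_\infty=\Big(1-\frac m{2T}\Big)\sum_{i=1}^m\log\gamma_i+c_0+c_1,\qquad
\delta=\sum_{i=1}^m\log\Big(1+\frac1{\gamma_i}\Big), \tag{3}
$$
where
$$
c_0=\frac mT\Big[\Big(T-\frac m2\Big)\log\frac Te-\log\Gamma(T)+\log(2\sqrt\pi)\Big],
$$
$$
c_1=\frac1T\sum_{1\le i<j\le m}\log\frac{(T-i)(\lambda_i+\lambda_j)}{\sqrt{\lambda_i\lambda_j}}.
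$$
Here $c_0$ is the constant of [1], and $c_1$ is the correction found in [2]. For fixed eigenvalues, both are $O(T^{-1}\log T)$ as $T\to\infty$, because $\log\Gamma(T)=T\log(T/e)+O(\log T)$.

**Theorem 1 (Sensing-limited Capacity).** *Let $C(\mathbf H_{\rm c})$ be the value of (2) for a fixed channel realization. For every $\sigma_{\rm c}>0$,*
$$
-6\delta\ \le\ C(\mathbf H_{\rm c})-R_\infty\ \le\ \delta. \tag{4}
$$
*The input $\mathbf X=\mathbf X_0\mathbf V$ is optimal for every realization, where $\mathbf X_0$ is any fixed feasible block and $\mathbf V$ is a Haar-distributed $T\times T$ unitary matrix.*

*If $\mathbb E\sum_i|\log\lambda_i|<\infty$, then $R_{\rm SC}=\mathbb E\{R_\infty\}+o(1)$ as $\sigma_{\rm c}\to0$. If also $\mathbb E\sum_i\lambda_i^{-1}<\infty$, then*
$$
R_{\rm SC}=\mathbb E\Big\{\Big(1-\frac m{2T}\Big)\sum_{i=1}^m\log\frac{\lambda_i}{\sigma_{\rm c}^2}+c_0+c_1\Big\}+O(\sigma_{\rm c}^2), \tag{5}
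$$
*and the remainder is at most $6\sigma_{\rm c}^2\,\mathbb E\sum_i\lambda_i^{-1}$ in absolute value.*

*Proof:* See Appendix A. ∎

The logarithmic condition only ensures that the terms of (5) are integrable. Both conditions hold for every deterministic channel.

### B. The CRB at Point $P_{\rm CS}$

**Theorem 2 (CRB of Gaussian Signalling).** *Let $\mathbf X$ have independent $\mathcal{CN}(\mathbf 0,\mathbf R)$ columns, and let $k=\min\{K,{\rm rank}\,\mathbf R\}<T$. If $\boldsymbol\Phi(\mathbf R_{\mathbf X})$ is almost surely invertible, then*
$$
\boldsymbol\Phi(\mathbf R)^{-1}\preceq\mathbb E\{\boldsymbol\Phi(\mathbf R_{\mathbf X})^{-1}\}\preceq\frac T{T-k}\,\boldsymbol\Phi(\mathbf R)^{-1}. \tag{6}
$$

*Proof:* See Appendix B. ∎

Taking traces gives [1, Th. 2], where the condition $k<T$ is implicit. The prior term and the data term of (1) need not be invertible separately.

## IV. Discussions

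### A. Why the Proof Is Short

By symmetry, the capacity is determined by the entropy and the expected log-determinant of the received Gram matrix $\mathbf W$. The log-determinant is easy to bound. Each entry $W_{ij}$ has variance $T(\gamma_i+\gamma_j+1)$, so the Gaussian bound on $h(\mathbf W)$ gives the converse. This also explains the sums $\lambda_i+\lambda_j$ in $c_1$.

The difficulty is the matching lower bound. At high SNR, $W_{ij}$ is driven by two noise entries, $Z_{ij}$ and $Z_{ji}$, which lie in different rows. Conditioning on earlier rows makes the entropy computable, but discards one of the two. We recover it from the identity
$$
h(\mathbf W)=I(\mathbf Z_+;\mathbf W)+h(\mathbf W\mid\mathbf Z_+), \tag{7}
$$
where $\mathbf Z_+$ is the part of the noise above the diagonal. The first term is bounded by scalar linear estimation. The second reduces, row by row, to a Gaussian vector and the squared modulus of one Gaussian scalar.

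Every step is an identity or an inequality valid at all SNRs. Thus repeated eigenvalues, nearly singular channels and large noise values need no separate treatment, and the bound can be averaged over the fading directly.

| Work | Main tools | Outcome |
|---|---|---|
| [1] | Riemannian volume, tube formula | Constant correct only for $m\le1$ |
| [3], [4] | Riemannian volume, curvature estimates | High-SNR asymptotics; see [2, Remark 1] on constants |
| [2] | Matrix Bessel function, nuclear-norm expansion | Correct constant, fixed channel, $o(1)$ remainder |
| This paper | Chain rule, Gaussian entropy bound | Correct constant, fading, explicit $O(\sigma_{\rm c}^2)$ remainder |

### B. The Connection With Existing Arguments

Symmetrization by a Haar matrix is classical [7], and Du et al. proved the optimality of the uniform input in (2). The identity (9) and the moments (12) below appear in [2, Th. 1 and Lemma 2]. Khan also uses the Gaussian upper bound on $h(\mathbf W)$, in his analysis of $T\to\infty$. In that regime he bounds $h(\mathbf W)$ from below through a block decomposition, a local limit theorem and the entropy power inequality.

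Bounding mutual information by linear estimation is standard [8], and [2] applies it to fluctuations of the transmitted covariance. Splitting an entropy into amplitude and phase, as in Lemma 1, is also standard [9]. To our knowledge, the new ingredient is the use of (7) with the row-by-row bound.

For Theorem 2, [1] combines Choi's inequality [10] with the inverse Wishart mean, and then handles the prior by a separate covariance argument. We keep the first two ideas, in the usual block-matrix form [11]. The saving comes from treating the prior as one more summand and covering both rank cases at once.

## V. Case Study

### A. Deterministic Channels

If $m\le1$, then $c_1=0$ and (5) is exactly the formula of [1]. If $m\ge2$, every logarithm in $c_1$ is at least $\log2$. By (4), the formula without $c_1$ then misses the capacity by a positive constant in the limit. For $m=T=2$ and $\lambda_1=\lambda_2$, the difference is half a bit per channel use.

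### B. Scalar Fading

The inverse-moment condition in (5) cannot be removed, even when $c_1=0$. Take $M=N_{\rm c}=1$ and $T=5$. In the notation of Appendix A, $W=|d_1|^2+S$, where $S$ is Gamma distributed with shape $4$ and scale $1$.

We have $\mathbb E\log|d_1|^2\ge\log\omega_1$ by (10), and $\mathbb E\log S\ge-\log\mathbb E S^{-1}=\log3$. Convexity of $(x,y)\mapsto\log(e^x+e^y)$ gives $\mathbb E\log W\ge\log(\omega_1+3)$. Hence (16) and (17) yield
$$
5(C-R_\infty)\ge4\log\Big(1+\frac3{\omega_1}\Big)-\frac12\log\Big(1+\frac{12}{\omega_1}\Big)\ge2\log\Big(1+\frac3{\omega_1}\Big).
$$
Since $\omega_1=5\lambda_1/\sigma_{\rm c}^2$, Fatou's lemma gives
$$
\liminf_{\sigma_{\rm c}\to0}\ \sigma_{\rm c}^{-2}\big(R_{\rm SC}-\mathbb E\{R_\infty\}\big)\ge\tfrac6{25}\,\mathbb E\{\lambda_1^{-1}\}.
$$
For Rayleigh fading the right side is infinite. The remainder then tends to zero but is not $O(\sigma_{\rm c}^2)$.

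## VI. Conclusions

The sensing-limited capacity, including its constant and its remainder, follows from elementary entropy bounds on the received Gram matrix. The CRB loss of Gaussian signalling follows from one positive semidefinite block matrix. We have not tried to optimize the factor $6$ in (4).

## Appendix A: Proof of Theorem 1

We use the Gaussian maximum-entropy bound [13]: a variable of variance $v$ has entropy at most $\frac12\log(2\pi ev)$ if real, and at most $\log(\pi ev)$ if complex. We also use the classical Wishart change of variables [12], rederived in Appendix C. It states that, for $m\le T$, the map $\mathbf Y\mapsto\mathbf W=\mathbf Y\mathbf Y^{\rm H}$ sends Lebesgue measure on $\mathbb C^{m\times T}$ to the measure
$$
\kappa\,(\det\mathbf W)^{T-m}\,{\rm d}\mathbf W,\qquad\kappa=\prod_{j=1}^m\frac{\pi^{T-j+1}}{\Gamma(T-j+1)}, \tag{8}
$$
on positive definite matrices.

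### 1) Reduction to the Gram matrix

Fix $\mathbf H_{\rm c}$. If $m=0$, all terms of (4) vanish, so assume $m\ge1$. Put $\omega_i=T\gamma_i$, $a_i=\sqrt{\omega_i}$ and $\mathbf A={\rm diag}(a_1,\dots,a_m)$.

Project $\mathbf Y_{\rm c}/\sigma_{\rm c}$ onto orthonormal eigenvectors belonging to $\lambda_1,\dots,\lambda_m$. This discards only independent noise and leaves
$$
\mathbf Y=\mathbf A\mathbf Q+\mathbf Z,\qquad\mathbf Q\mathbf Q^{\rm H}=\mathbf I_m,
$$
where $\mathbf Z$ is $m\times T$ standard Gaussian and $\mathbf Q$ is a fixed matrix times $\mathbf X$. The mutual information is $h(\mathbf Y)-mT\log(\pi e)$. Define
$$
\mathbf Y_0=[\mathbf A,\ \mathbf 0]+\mathbf Z,\qquad\mathbf W=\mathbf Y_0\mathbf Y_0^{\rm H}.
$$

Let $\mathbf V$ be an independent Haar unitary matrix. Every value of $\mathbf Q$ is $[\mathbf I_m,\mathbf 0]$ times a unitary matrix, and the law of $\mathbf Z$ is unitarily invariant. So $\mathbf Y\mathbf V$ has the law of $\mathbf Y_0\mathbf V$ for every input, and
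$$
h(\mathbf Y)=h(\mathbf Y\mathbf V\mid\mathbf V)\le h(\mathbf Y\mathbf V)=h(\mathbf Y_0\mathbf V).
$$
The Haar input of the theorem gives equality, because its output is already invariant under right multiplication by unitary matrices.

By the same invariance, the density of $\mathbf Y_0\mathbf V$ is a function $f$ of its Gram matrix, which is $\mathbf W$. By (8), $\mathbf W$ has density $\kappa(\det\mathbf W)^{T-m}f(\mathbf W)$. Taking expected logarithms gives
$$
TC=h(\mathbf W)+(T-m)\,\mathbb E\log\det\mathbf W+\log\kappa-mT\log(\pi e). \tag{9}
$$
All terms are finite, by (11) below and because $h(\mathbf Y_0\mathbf V)$ lies between $h(\mathbf Z)$ and its Gaussian bound.

### 2) The log-determinant

Let $d_j$ be the determinant of the upper left $j\times j$ block of $\mathbf Y_0$. Replacing $\mathbf Z$ by $t\mathbf Z$ turns $d_j$ into a polynomial $p(t)$ with $p(0)=a_1\cdots a_j$. By Jensen's formula, the mean of $\log|p(t)|$ over $|t|=1$ is at least $\log|p(0)|$. For each such $t$, the matrix $t\mathbf Z$ has the law of $\mathbf Z$. Therefore
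$$
\mathbb E\log|d_j|^2\ge\sum_{i\le j}\log\omega_i. \tag{10}
$$
Dropping the last $T-m$ columns of $\mathbf Y_0$ gives $\det\mathbf W\ge|d_m|^2$. Hadamard's inequality gives $\det\mathbf W\le\prod_iW_{ii}$, and $\mathbb EW_{ii}=\omega_i+T$. By (10) and concavity of the logarithm,
$$
0\le\mathbb E\log\det\mathbf W-\sum_i\log\omega_i\le\delta. \tag{11}
$$

### 3) Upper bound on $h(\mathbf W)$

The entries of $\mathbf W$ satisfy
$$
W_{ij}=\omega_i1_{\{i=j\}}+a_jZ_{ij}+a_iZ_{ji}^*+\sum_{t=1}^TZ_{it}Z_{jt}^*,\qquad
{\rm Var}\,W_{ij}=\omega_i+\omega_j+T. \tag{12}
$$
Indeed, the linear part has variance $\omega_i+\omega_j$ and the quadratic part has variance $T$, also when $i=j$. The two parts are uncorrelated by the symmetry $\mathbf Z\to-\mathbf Z$. Set
$$
h_\infty=\frac12\sum_j\log(4\pi e\,\omega_j)+\sum_{i<j}\log\big(\pi e(\omega_i+\omega_j)\big).
$$
Subadditivity and the Gaussian bound give
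$$
h(\mathbf W)-h_\infty\le\frac12\sum_{i,j=1}^m\log\Big(1+\frac1{\gamma_i+\gamma_j}\Big)\le\frac m2\,\delta. \tag{13}
$$

### 4) Lower bound on $h(\mathbf W)$

We need one scalar estimate.

**Lemma 1.** *If $\zeta\sim\mathcal{CN}(\mu,1)$ and $s=|\mu|^2>0$, then*
$$
h(|\zeta|^2)\ge\log s+\frac12\log\frac{4\pi e}{s+12}.
$$

*Proof:* After a rotation, $\zeta=\sqrt s\,(1+\rho e^{\imath\varphi})$. Here $\varphi$ is uniform on $(-\pi,\pi]$ and independent of $\rho\ge0$, with $\mathbb E\rho^2=1/s$ and $\mathbb E\rho^4=2/s^2$. Let $\theta=\arg\zeta\in(-\pi,\pi]$.

For $\rho<1$, the series of $\log(1+\rho e^{\imath\varphi})$ gives $\theta=\sum_{n\ge1}(-1)^{n-1}\rho^n\sin(n\varphi)/n$, so $\mathbb E\{\theta^2\mid\rho\}=\frac12\sum_{n\ge1}\rho^{2n}/n^2$. For $\rho\ge1$, the inequality $|\theta|\le|\varphi|$ gives $\mathbb E\{\theta^2\mid\rho\}\le\pi^2/3$. In both cases $\mathbb E\{\theta^2\mid\rho\}\le\rho^2/2+3\rho^4$, and so $\mathbb E\theta^2\le(s+12)/(2s^2)$.

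The area element is $\frac12\,{\rm d}|\zeta|^2\,{\rm d}\theta$, so $h(|\zeta|^2,\theta)=h(\zeta)+\log2=\log(2\pi e)$. Hence
$$
h(|\zeta|^2)\ge\log(2\pi e)-h(\theta)\ge\frac12\log\frac{2\pi e}{\mathbb E\theta^2}\ge\frac12\log\frac{4\pi e\,s^2}{s+12}.\qquad∎
$$

Now let $\mathbf Z_+=(Z_{it}:1\le i\le m,\ i<t\le T)$. We bound the two terms of (7).

*The mutual information.* For $i<j\le m$, (12) gives $\mathbb E\{Z_{ij}W_{ij}^*\}=a_j$. The best linear estimate of $Z_{ij}$ from $W_{ij}$ thus has error variance $v=1-\omega_j/(\omega_i+\omega_j+T)$, and $h(Z_{ij}\mid W_{ij})\le\log(\pi ev)$. Since the entries of $\mathbf Z_+$ are independent,
$$
I(\mathbf Z_+;\mathbf W)\ge\sum_{i<j\le m}I(Z_{ij};W_{ij})\ge\sum_{i<j\le m}\log\frac{\omega_i+\omega_j+T}{\omega_i+T}. \tag{14}
$$

*The conditional entropy.* By the chain rule, and because conditioning cannot increase entropy,
$$
h(\mathbf W\mid\mathbf Z_+)\ge\sum_{j=1}^mh\big(W_{j1},\dots,W_{jj}\ \big|\ \mathbf Z_+,\ \text{rows }1,\dots,j-1\text{ of }\mathbf Y_0\big).
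$$
Fix $j$ and the values of the conditioning variables. The only part of row $j$ of $\mathbf Y_0$ that is still random is the vector $\mathbf u$ of its first $j$ entries. It has law $\mathcal{CN}(a_j\mathbf e_j,\mathbf I_j)$, where $\mathbf e_j=(0,\dots,0,1)$.

Let $\mathbf B$ be the upper left $(j-1)\times j$ block of $\mathbf Y_0$. It is now fixed, and almost surely $d_{j-1}\ne0$, so it has full row rank. Up to a fixed translation,
$$
(W_{j1},\dots,W_{jj})=(\mathbf u\mathbf B^{\rm H},\ \|\mathbf u\|^2).
$$
Choose a unit row vector $\boldsymbol\nu\in\mathbb C^j$ orthogonal to the rows of $\mathbf B$. Then $\zeta=\mathbf u\boldsymbol\nu^{\rm H}\sim\mathcal{CN}(a_j\nu_j^*,1)$ is independent of the Gaussian vector $\mathbf u\mathbf B^{\rm H}$. Moreover, $\|\mathbf u\|^2-|\zeta|^2$ is a function of $\mathbf u\mathbf B^{\rm H}$. Therefore
$$
h(\mathbf u\mathbf B^{\rm H},\|\mathbf u\|^2)=(j-1)\log(\pi e)+\log\det(\mathbf B\mathbf B^{\rm H})+h(|\zeta|^2).
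$$

Append the row $\mathbf e_j$ to $\mathbf B$, and compute the squared modulus of the resulting determinant in two ways: as base times height, and by expansion along the last row. This gives
$$
\det(\mathbf B\mathbf B^{\rm H})\,|\nu_j|^2=|d_{j-1}|^2.
$$
Lemma 1, with $0<s=\omega_j|\nu_j|^2\le\omega_j$, now yields
$$
h(\mathbf u\mathbf B^{\rm H},\|\mathbf u\|^2)\ge(j-1)\log(\pi e)+\log|d_{j-1}|^2+\frac12\log\frac{4\pi e\,\omega_j^2}{\omega_j+12}.
$$
Average using (10), and sum over $j$:
$$
h(\mathbf W\mid\mathbf Z_+)\ge\sum_{i<j}\log(\pi e\,\omega_i)+\frac12\sum_j\log\frac{4\pi e\,\omega_j^2}{\omega_j+12}. \tag{15}
$$

Adding (14) and (15), we obtain
$$
h(\mathbf W)-h_\infty\ge-\sum_{i<j}\log\Big(1+\frac1{\gamma_i}\Big)-\frac12\sum_j\log\Big(1+\frac{12}{\omega_j}\Big)\ge-(m+5)\,\delta. \tag{16}
$$
In the last step, the first sum is at most $(m-1)\delta$, and $1+12/\omega_j\le(1+1/\gamma_j)^{12}$.

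### 5) Collecting terms

The definitions of $h_\infty$ and $\kappa$ can be rewritten as
$$
h_\infty=\frac{m^2}2\log(\pi e)+m\log2+\frac m2\sum_i\log\omega_i+\sum_{i<j}\log\frac{\lambda_i+\lambda_j}{\sqrt{\lambda_i\lambda_j}},
$$
$$
\log\kappa=m\Big(T-\frac m2+\frac12\Big)\log\pi-m\log\Gamma(T)+\sum_{i<j}\log(T-i).
$$
With $\omega_i=T\gamma_i$, comparison with (3) shows that
$$
TR_\infty=h_\infty+(T-m)\sum_i\log\omega_i+\log\kappa-mT\log(\pi e).
$$
Subtracting this from (9) gives
$$
T(C-R_\infty)=\big[h(\mathbf W)-h_\infty\big]+(T-m)\Big[\mathbb E\log\det\mathbf W-\sum_i\log\omega_i\Big]. \tag{17}
$$
By (11), (13) and (16), the right side lies between $-(m+5)\delta$ and $(T-m/2)\delta$. Since $1\le m\le T$, this proves (4).

One input is optimal for all realizations, so $R_{\rm SC}=\mathbb E\,C(\mathbf H_{\rm c})$. If $\mathbb E\sum_i|\log\lambda_i|<\infty$, then $R_\infty$ and $\delta$ are integrable, and (4) gives $|R_{\rm SC}-\mathbb ER_\infty|\le6\,\mathbb E\delta$. By dominated convergence, $\mathbb E\delta\to0$ as $\sigma_{\rm c}\to0$. Finally, $\delta\le\sigma_{\rm c}^2\sum_i\lambda_i^{-1}$ gives (5). ∎

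## Appendix B: Proof of Theorem 2

Write $\mathbf J=\boldsymbol\Phi(\mathbf R_{\mathbf X})$ and $\bar{\mathbf J}=\mathbb E\mathbf J=\boldsymbol\Phi(\mathbf R)$. Since $\mathbf J$ is almost surely positive definite, so is $\bar{\mathbf J}$.

Each random summand of $\mathbf J$ in (1) is $T^{-1}\mathbf N\mathbf N^{\rm H}$, with $\mathbf N=\mathbf F_i\mathbf X^*$ or $\mathbf N=\mathbf G_j\mathbf X$. The columns of $\mathbf N$ are i.i.d. circularly symmetric Gaussian vectors whose covariance has some rank $k_\ell\le k$. So $\mathbf N=\mathbf L_\ell\mathbf D_\ell$, with $\mathbf L_\ell$ fixed and $\mathbf D_\ell$ a $k_\ell\times T$ standard Gaussian matrix.

Discard zero summands and put $\mathbf S_\ell=T^{-1}\mathbf D_\ell\mathbf D_\ell^{\rm H}$. Include the prior by setting $\mathbf L_0=\widetilde{\mathbf J}_{\rm P}^{1/2}$ and $\mathbf S_0=\mathbf I$. Then
$$
\mathbf J=\sum_\ell\mathbf L_\ell\mathbf S_\ell\mathbf L_\ell^{\rm H},\qquad
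\bar{\mathbf J}=\sum_\ell\mathbf L_\ell\mathbf L_\ell^{\rm H},\qquad
\mathbb E\mathbf S_\ell^{-1}\preceq\frac T{T-k}\mathbf I,
$$
where the last bound follows from the inverse Wishart mean (Appendix C). Next,
$$
\begin{bmatrix}\mathbf J&\bar{\mathbf J}\\ \bar{\mathbf J}&\sum_\ell\mathbf L_\ell\mathbf S_\ell^{-1}\mathbf L_\ell^{\rm H}\end{bmatrix}
=\sum_\ell\begin{bmatrix}\mathbf L_\ell\mathbf S_\ell^{1/2}\\ \mathbf L_\ell\mathbf S_\ell^{-1/2}\end{bmatrix}
\begin{bmatrix}\mathbf L_\ell\mathbf S_\ell^{1/2}\\ \mathbf L_\ell\mathbf S_\ell^{-1/2}\end{bmatrix}^{\rm H}\succeq\mathbf 0.
$$
Its Schur complement gives the right inequality in
$$
2\bar{\mathbf J}-\mathbf J\preceq\bar{\mathbf J}\mathbf J^{-1}\bar{\mathbf J}\preceq\sum_\ell\mathbf L_\ell\mathbf S_\ell^{-1}\mathbf L_\ell^{\rm H}.
$$
The left inequality is $(\mathbf J-\bar{\mathbf J})\mathbf J^{-1}(\mathbf J-\bar{\mathbf J})\succeq\mathbf 0$. Taking expectations and multiplying on both sides by $\bar{\mathbf J}^{-1}$ gives (6). ∎

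## Appendix C: Proofs of Two Classical Wishart Facts

*The change of variables (8).* Let $\Delta_j$ be the $j$th leading principal minor of $\mathbf W=\mathbf Y\mathbf Y^{\rm H}$. Fix the first $j-1$ rows of $\mathbf Y$, which are linearly independent outside a null set. The component of row $j$ in their span maps linearly onto $(W_{j1},\dots,W_{j,j-1})$, with real Jacobian $\Delta_{j-1}$.

The orthogonal component lies in a space of complex dimension $n=T-j+1$. Its squared norm $x=\Delta_j/\Delta_{j-1}$ differs from $W_{jj}$ by a function of the entries already determined. Lebesgue measure on $\mathbb C^n$ induces the measure $\pi^nx^{n-1}{\rm d}x/\Gamma(n)$ on $x$. Row $j$ therefore contributes the factor
$$
\frac{\pi^{T-j+1}}{\Gamma(T-j+1)}\cdot\frac{\Delta_j^{T-j}}{\Delta_{j-1}^{T-j+1}},
$$
and the product over $j$ telescopes to (8). ∎

*The inverse mean.* If $\mathbf D$ is $n\times T$ standard Gaussian and $n<T$, then $\mathbb E(\mathbf D\mathbf D^{\rm H})^{-1}=\mathbf I/(T-n)$. Indeed, each diagonal entry of the inverse is the reciprocal of the squared distance from one row to the span of the others. That squared distance is Gamma distributed with shape $T-n+1$ and scale $1$, so its reciprocal has mean $1/(T-n)$. Changing the sign of one row shows that the off-diagonal entries have mean zero. ∎

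## References

[1] Y. Xiong, F. Liu, Y. Cui, W. Yuan, T. X. Han, and G. Caire, "On the fundamental tradeoff of integrated sensing and communications under Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 69, 2023; arXiv:2204.06938.

[2] A. Khan, "The CRB–rate region of MIMO integrated sensing and communication: Exact structure and second-order asymptotics in the coherence length," arXiv:2612.27528, 2026.

[3] Y. Du, Z. Lu, X. Shen, H. Zhao, and Y. Shen, "Sensing-constrained diversity-multiplexing tradeoff in MIMO ISAC: A geometric approach," arXiv:2605.01889, 2026.

[4] Y. Du, Z. Lu, X. Shen, H. Zhao, and Y. Shen, "Diversity and multiplexing in MIMO ISAC," arXiv:2612.28202, 2026.

[5] A. D. Wyner, "Bounds on communication with polyphase coding," *Bell Syst. Tech. J.*, vol. 45, 1966.

[6] J. Karout, R.-J. Essiambre, E. Agrell, and A. Tulino, "Achievable rates of multidimensional rotationally invariant distributions," arXiv:1604.04256, 2016.

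[7] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[8] M. Médard, "The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[9] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[10] M.-D. Choi, "A Schwarz inequality for positive linear maps on C\*-algebras," *Illinois J. Math.*, vol. 18, 1974.

[11] R. Bhatia, *Positive Definite Matrices*. Princeton University Press, 2007.

[12] N. R. Goodman, "Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction)," *Ann. Math. Statist.*, vol. 34, 1963.

[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
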